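# Cake Cutting with Unequal Entitlements: A Deterministic Envy-Free Protocol without Cloning

Claude

*Autonomous unpublished manuscript*

## Abstract

In cake cutting with unequal entitlements, each of $n$ agents has a positive integer weight, and fairness is judged per unit of weight. If the weights sum to $D$, a *proportional* allocation can be found with $O(n\log D)$ queries [7]. For *envy-freeness* among three or more agents, the best known deterministic bound comes from replacing each agent by as many clones as her weight. With the recent protocol of Aziz [2], this takes $O(D^6\log D)$ queries. That is exponential in the number of digits of the weights, even when the shares are almost equal.

We give a deterministic protocol that finds a complete and exactly envy-free allocation with $2^{O(n^3)}(\rho\log D)^{4n+1}$ queries, where $\rho$ is the reciprocal of the smallest share, rounded up. For any fixed number of agents with comparable entitlements, the query bound therefore drops from polynomial to polylogarithmic in $D$. The protocol builds on an idea that Bei et al. [4] introduced for local proportionality: reserve the largest bonuses, and use them to cover the losses from exchanging the other pieces.

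## 1 Introduction

Cake cutting asks how a divisible resource should be shared by agents who value its parts differently. The resource is the interval $[0,1]$, and a protocol learns about the agents only through queries [13]. Often the agents do not have the same claim: partners have invested different sums, or regions have different populations. Since Steinhaus [15], this has been modeled by giving agent $i$ an *entitlement* $w_i$, which we take to be a positive integer. Write $D=\sum_i w_i$. An allocation is *proportional* if agent $i$ values her piece at no less than $w_i/D$ of the cake. It is *envy-free* if she thinks that nobody has received more than she has per unit of entitlement.

Both notions reduce to equal entitlements by *cloning*, that is, by replacing agent $i$ with $w_i$ identical agents. The cost of this reduction depends on how precisely the shares are specified. Three partners holding $333{,}412$, $332{,}911$ and $333{,}677$ shares become a million agents, although each owns about a third.

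For proportionality, cloning is unnecessary. Cseh and Fleiner [7] showed that $O(n\log D)$ queries suffice and are needed in the worst case. Their work does not treat envy-freeness. For two agents the two notions coincide. For three or more, we know of no deterministic bounded envy-free protocol other than cloning, and it has remained open whether the cost of precise entitlements can be made polylogarithmic in $D$.

There are two obstacles. First, the bounded protocols for equal entitlements pass pieces from one agent to another, and pieces meant for different entitlements are not interchangeable. Second, the entitlements cannot be treated as arbitrary real numbers, since an irrational entitlement rules out bounded protocols altogether [6].

**Our Contribution.** We answer the question affirmatively for every fixed number of agents. Let $w_{\min}=\min_i w_i$ and $\rho=\lceil D/w_{\min}\rceil$. The parameter $\rho$ measures the imbalance of the shares and does not grow with their precision.

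**Theorem 1.** *There is a deterministic protocol that, for any $n\ge2$ agents with positive integer entitlements, returns a complete envy-free allocation using $2^{O(n^3)}(\rho\log D)^{4n+1}$ queries.*

If $n$ is fixed and $\rho$ is at most polylogarithmic in $D$, this is an exponential improvement over cloning. To our knowledge it is new already for three agents. The exponent grows with $n$, so cloning remains better when $n$ or $\rho$ is large relative to $D$.

Our starting point is the locally proportional protocol of Bei, Sun, Wu, Zhang, Zhang and Zi [4]. They generate many envy-free partial allocations, called snapshots, and need two neighbors to exchange pieces. The neighbors first set aside the snapshots in which their bonuses are largest, and exchange only in the others. The reserved bonuses then pay for the exchange.

We exchange pieces for a different reason, namely to make their sizes add up to the entitlements. We reserve the pieces with the largest bonuses and redistribute the rest with no regard to who prefers them. Envy-freeness is more demanding than proportionality, because a bonus over one agent does not cover a loss against another. We therefore use the reserved bonuses only to split the agents into two groups that dominate each other. The small losses left inside each group become the input of a recursive call.

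Two further ingredients make this work. A balanced ordering keeps the loss from growing with the number of pieces exchanged. Small collections of pieces, which we call *kits*, adjust a size to any prescribed integer with $O(\log D)$ pieces.

**Related Work.** For equal entitlements, Brams and Taylor [5] gave a finite envy-free protocol, and Aziz and Mackenzie [3] gave a bounded one. In 2026, Ye and Bai [16] obtained a single-exponential bound, and Psomas [11] gave an elementary protocol. Mackenzie and Suzuki [10] and Farhadi and Hajiaghayi [8] gave randomized protocols with polynomial expected cost. Aziz [2] gave a deterministic protocol with $O(n^6\log n)$ queries.

For unequal entitlements, Robertson and Webb [12] gave an envy-free protocol that is finite but has no bound on its number of queries. Brandl and Mackenzie [6] proved that no bounded protocol exists, even for proportionality, when some entitlement is irrational.

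Several of our tools come from this literature. Dominance goes back to [5, 3], and our trimming routine is the geometric equalization of [5, 14]. Near-exact division, and splitting the agents into two groups along a disagreement, appear in [12]; see [1] for efficient near-exact division. Buffers that protect earlier pieces from trimming are used in [11, 2]. Pieces that witness a disagreement, together with compensation paid in cake, are used in [10, 8]. The binary sizes in our kits are in the spirit of the Cut Near-Halves protocol [13]. Apart from the Steinitz lemma, we prove everything we use.

**Structure.** Section 2 describes the model, the central concepts and three subroutines. Section 3 presents the protocol and its analysis. Section 4 lists some open problems.

## 2 Preliminaries

A *piece* is a finite union of subintervals of $[0,1]$. Agent $i$ has a valuation $v_i$ that is finite, nonnegative, additive and nonatomic. It may vanish on parts of the cake. We use the Robertson–Webb model [13].

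- An *evaluation query* returns $v_i([x,y])$.
- A *cut query* takes $x$ and a feasible value $\alpha$, and returns some $y$ with $v_i([x,y])=\alpha$.

Only queries are counted. For a set $S$ of agents, write $w(S)=\sum_{i\in S}w_i$. Logarithms are to base 2.

**Definition 1 (Envy-freeness).** Disjoint pieces $\{A_i\}_{i\in S}$ form an envy-free allocation if $v_i(A_i)/w_i\ge v_i(A_j)/w_j$ for all $i,j\in S$.

We regard a piece as an ordered list of intervals. Whenever a point is marked, every agent evaluates one of the two new intervals. The values of all pieces formed so far are then known, and an initial segment of any prescribed value can be marked in any piece with one cut query. Each mark costs at most $n+1$ queries, so it suffices to count marks.

### 2.1 Central Concepts Used in Our Protocol

An *item* $P$ is a piece labeled with a positive integer *size* $s_P$. The size is the amount of entitlement that the item is meant to satisfy. The *density* of $P$ for agent $i$ is $v_i(P)/s_P$.

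**Definition 2 (Snapshot and bonus).** Given a *rate* $\tau_i$ for each agent, the *bonus* of agent $i$ on item $P$ is
$$b_i(P)=\tau_i-v_i(P)/s_P .$$
Agent $i$ *wins* $P$ if $b_i(P)=0$. A *snapshot* for $S$ consists of rates and disjoint items of total size $w(S)$, such that all bonuses are nonnegative and every item has a winner.

**Observation 1.** *If each agent $j$ receives items of total size $w_j$ from a snapshot, and wins all the items she receives, then the allocation is envy-free.*

*Proof.* We have $v_i(A_i)/w_i=\tau_i\ge v_i(A_j)/w_j$. ∎

In general the winners cannot be given the right total sizes. The next concept lets us correct the sizes.

**Definition 3 (Kit).** Let $U=2^\ell$. A *kit of unit $U$* consists of $\ell+1$ pairs of items. For $k=0,\dots,\ell$, the $k$-th pair has sizes $U$ and $U+2^k$.

By taking one item from each pair, we can obtain any total size in $[(\ell+1)U,(\ell+3)U)$.

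### 2.2 The Subroutines

We use the Steinitz lemma in the form of Grinberg and Sevast'yanov [9]. All norms are maximum norms.

**Lemma 1 ([9]).** *Finitely many vectors in $\mathbb R^d$, $d\le n$, that have norm at most $c$ and sum to zero can be ordered so that every partial sum has norm at most $nc$. In this order, every run of consecutive vectors has a sum of norm at most $2nc$.*

**Lemma 2 (NearExact).** *Let $Y$ be a piece, let $\alpha_1,\dots,\alpha_g\ge0$ sum to 1, and let $0<\zeta\le1$. With $O(n^2/\zeta)$ marks, $Y$ can be partitioned into $Y_1,\dots,Y_g$ so that $|v_i(Y_k)-\alpha_kv_i(Y)|\le\zeta v_i(Y)$ for all $i$ and $k$. We call $\zeta$ the precision.*

*Proof.* Ignore agents who value $Y$ at zero, and scale so that the others value it at 1. Each agent marks $Y$ into $\lceil4n/\zeta\rceil$ parts of equal value. The marks cut $Y$ into cells worth at most $\zeta/(4n)$ to everyone.

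Let $u(C)$ be the average of the agents' values for cell $C$. Order the cells by applying Lemma 1 to the vectors $(v_i(C)-u(C))_i$. Break the list into runs whose $u$-totals are within $\zeta/(2n)$ of $\alpha_1,\dots,\alpha_g$. Each agent's value for a run is within $\zeta/2$ of its $u$-total. ∎

To *shorten* an item is to remove a final segment while keeping its size.

**Lemma 3 (Equalize).** *Given $k$ agents in a fixed order and $g\ge2^k$ items, we can shorten the items and find rates $\tau_i$, using at most $k$ marks per item, so that the following hold.*

1. *All bonuses are nonnegative, and every agent wins at least $g/2^{k+1}$ items.*
2. *The rate $\tau_i$ lies between the least and the greatest initial density of an item for agent $i$.*
3. *Every shortened item has a winner. If all items initially have the same density for the first agent, then every item has a winner.*

*Proof.* Let $g'=\lfloor g/2^k\rfloor$. For $i=1,\dots,k$, agent $i$ picks the $2^{k-i}g'$ items of greatest current density for her. She sets $\tau_i$ to the least density among them and shortens each of them to density $\tau_i$. Her bonuses are now nonnegative, and they stay so.

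Later agents pick at most $(2^{k-i}-1)g'$ items in total, so she wins at least $g'\ge g/2^{k+1}$ items. When her turn comes, at least $2^{k-i+1}g'$ items have never been picked, which gives (2). A picked item is won by the last agent who picked it. Under the hypothesis in (3), an unpicked item is won by the first agent. ∎

Suppose that an initial segment of $P$ is worth at most $s_P\tau_i$ to every agent $i$. Then all marks in $P$ can be placed after this segment, and we always place them so.

**Lemma 4 (Fill).** *Let $U=2^\ell$ and $L\ge\ell+1$. Suppose we have $q$ kits of unit $U$ and an ordered list of further items, the fillers, each of size at most $2U$. Let $d_1,\dots,d_q\ge8LU$ be integers whose sum is the total size of all these items. Then the items can be partitioned into groups of sizes exactly $d_1,\dots,d_q$. Each group consists of a run of consecutive fillers and at most $3L$ kit items.*

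*Proof.* Build the groups in order. Group $j<q$ first takes the unused half of kit $j-1$, if $j>1$. This half has size at most $2LU$. The group then takes fillers until its remaining demand is below $(\ell+3)U$. That demand is still at least $(\ell+1)U$, so it can be met by one item from each pair of kit $j$.

The fillers cannot run out during this step. Kits $j,\dots,q$ have total size at most $4LU(q-j+1)\le8LU(q-j)$, which does not exceed the demand of the later groups. The last group takes everything that is left. ∎

## 3 The Envy-Free Protocol

The protocol is recursive, and each call has two stages. The first stage creates snapshots until either the agents can be served directly or many disagreements have been found. The second stage uses the disagreements to split the agents into two groups.

We first fix the parameters. Put
$$\kappa=n2^{n+4},\qquad E=2n\kappa,\qquad \eta=\frac1{128\kappa},\qquad \Lambda=2^{20n},\qquad L=\Lambda\lceil\log D\rceil ,$$
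and let $G$ be the least power of two that is at least $\Lambda^{n+2}L^2\rho^2$.

Multiply all entitlements by $G^n$, which changes neither $\rho$ nor the set of envy-free allocations. From now on $w_i$, $w_{\min}$ and $w(S)$ refer to the multiplied entitlements. Let $U_0$ be the largest power of two not exceeding $w_{\min}$. For each *level* $h=1,\dots,n$, put
$$U_h=U_0/G^h,\qquad Z_h=U_0/\Lambda^h,\qquad T_h=2\Lambda L\rho^2G^{h-1},\qquad m_h=2^nT_h .$$
These are positive integers. We have $U_0\le DG^n$ and $\log G\le(20n^2+80n+5)\lceil\log D\rceil$. Substituting the definitions gives, for every set $S$,
$$\log U_h+1\le L,\qquad 4nL\,m_hU_h\le Z_h\le w_{\min}/\Lambda,\qquad w(S)/U_h\le2\rho G^h. \tag{1}$$

**Definition 4 (Layout).** A *layout of level $h$* for $S$ is a list of integer sizes, each at least $U_h$, with sum $w(S)$. Some sizes, of total at most $Z_h$, may be declared *loose*. The others are *regular*. The regular sizes are at most $2U_h$ and include the sizes of $3nm_h$ disjoint kits of unit $U_h$.

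Any permitted choice of loose sizes extends to a layout. Indeed, by (1) the kits take up at most $3Z_h$. The remainder is at least $U_h$, and so it is a sum of integers in $[U_h,2U_h]$.

A recursive call receives items that its agents value almost, but not exactly, in proportion to size. It also receives some spare cake with which to correct the errors.

**Definition 5 (Task).** A *task of level $h$* consists of a set $S$ of at most $h$ agents, real numbers $t_i$ for $i\in S$, a *spare piece* $M$, and items $B_P$ called *bases*. All these pieces are disjoint, and the sizes $s_P$ of the bases form a layout of level $h$ for $S$. With $\mu_i=v_i(M)/w(S)$, we require:

- **(T1)** $v_i(B_P)/s_P\le t_i+\eta\mu_i$ for every base and every $i\in S$.
- **(T2)** $v_i(B_P)/s_P\ge t_i-\eta\mu_i$ for every $i\in S$ if the base is regular, and for at least one $i\in S$ if it is loose.

A *solution* is an envy-free allocation $\{A_j\}_{j\in S}$ of all the bases and all of $M$ such that:

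- **(S1)** No base is divided, and the bases in $A_j$ have total size exactly $w_j$.
- **(S2)** $v_j(A_j)\ge w_jt_j-v_j(M)$.

The original problem is a task of level $n$ with empty bases, $t_i=0$ and $M=[0,1]$.

> **Algorithm 1: Main Protocol**
>
> *Input:* a task of level $h$. *Output:* a solution.
>
> 1. If $|S|=1$, give everything to the only agent and return.
> 2. Run CreateSnapshots (Algorithm 2).
> 3. If it ends in *agreement*, return the allocation of Lemma 6.
> 4. Otherwise run Separate (Algorithm 3) to obtain two tasks of level $h-1$. Solve both and return the union of the solutions.

In Sections 3.1–3.3 we fix a task with $|S|\ge2$. We write $W=w(S)$ and drop the subscript $h$ from $U,Z,T,m$. All agents mentioned belong to $S$.

### 3.1 Create the Snapshots

Snapshot 0 is made from the bases and most of the spare piece. Each later snapshot is made from the current *residue* $R$, the part of $M$ not in any item. Let $\tau_{p,i}$ be the rate of agent $i$ in snapshot $p$.

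In each snapshot we *reserve* the following items:

- all loose items;
- for each agent, $m$ regular items on which her bonus is largest;
- for each agent, $m$ regular items that she wins.

Let $e_{p,i}$ be the $m$-th largest bonus of agent $i$ on the regular items of snapshot $p$. Her bonus on every unreserved item of that snapshot is at most $e_{p,i}$. Let $e_i=\sum_pe_{p,i}$, summed over the snapshots created so far. Call agent $i$ *poor* if
$$v_i(R)<We_i/\kappa .$$
A poor agent values the residue too little for it to compensate her for an exchange. When this happens, we withdraw some cake from snapshot 0.

> **Algorithm 2: CreateSnapshots**
>
> 1. By NearExact with precision $\eta U/(2W)$, divide $M$ into three layers $I_P,J_P,J'_P$ for each base. Their fractions are $(1-16\eta)s_P/W$, $6\eta s_P/W$ and $10\eta s_P/W$.
> 2. Run Equalize on the regular items $B_P\cup I_P\cup J_P$, each ordered as written. This gives the rates $\tau_{0,i}$.
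> 3. Give all three layers to each loose base, and to each regular base whose item has no winner. Each agent in turn shortens these items to her rate if they exceed it. All the items together form snapshot 0, and the rest of $M$ is $R$.
> 4. Repeat:
>    - (a) If some agent is poor, go to step 5.
>    - (b) If $v_i(R)=0$ for all $i$, stop in *agreement*.
>    - (c) If there are $m+n$ snapshots besides snapshot 0, stop with a *chain*.
>    - (d) Choose a *cutter* who values $R$ positively. She cuts $R$ into items of equal density for her, following a layout with no loose sizes. Run Equalize with the cutter first. This gives a new snapshot, and the trimmings become the new $R$.
> 5. For each unreserved item $P$ of snapshot 0, each poor agent $i$ marks an initial segment of $I_P$ worth $Ue_i$ to her. Let $Y_P$ be the longest of these segments, and credit it to an agent who marked it.
> 6. Let $a$ be an agent credited with the most segments. Run Equalize, with all agents of $S$, on her segments $Y_P$, giving each the size $U$. Move the shortened segments from their items into $R$, and stop with a *shortage*.

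After step 6, some unreserved items of snapshot 0 may have no winner. We keep the rates, the reserved items and the numbers $e_{p,i}$ unchanged.

**Lemma 5.** *Algorithm 2 is well defined. Every base remains intact in snapshot 0, and $\tau_{0,i}\ge t_i$. In each snapshot the reserved items have total size at most $2Z$.*

*Proof.* Each layer differs from its intended density by at most $\eta\mu_i/2$. Put $t_i^*=t_i+(1-16\eta)\mu_i$.

By (T1), the density of $B_P\cup I_P$ is at most $t_i^*+\frac32\eta\mu_i$. The items in step 2 have densities in $[t_i^*+4\eta\mu_i,\ t_i^*+8\eta\mu_i]$. By Lemma 3(2), $\tau_{0,i}$ lies in this interval. Hence $\tau_{0,i}\ge t_i$, and steps 2 and 3 never cut into $B_P\cup I_P$.

With all three layers, an item has density at least $t_i^*+13\eta\mu_i\ge\tau_{0,i}$ for an agent as in (T2). So every item has a winner after step 3. The same estimates give, at that moment,
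$$e_{0,i}\le10\eta\mu_i,\qquad v_i(R)\le17\eta W\mu_i,\qquad v_i(I_P)\ge U\mu_i/2. \tag{2}$$

Step 4(d) produces a snapshot by Lemma 3(3). Every snapshot has at least $W/(4U)$ regular items, so each agent wins at least $W/(2^{n+3}U)\ge m$ of them. The reservation is therefore possible. Its total size is at most $Z+4nmU\le2Z$.

It remains to check that the marks in step 5 exist. By (2), it suffices to show that $e_i\le\mu_i/2$. This is clear if snapshot 0 is the only snapshot. Otherwise, let the last snapshot $p$ have been cut from the residue $R'$. Nobody was poor at that time, so
$$\sum_{p'<p}e_{p',i}\le\kappa v_i(R')/W .$$
Agent $i$ wins items of total size at least $W/2^{n+3}$ inside $R'$. Hence $e_{p,i}\le\tau_{p,i}\le\kappa v_i(R')/W$. The residue only shrinks during step 4, so (2) gives $e_i\le34\kappa\eta\mu_i\le\mu_i/2$.

Finally, snapshot 0 has at least $W/(4U)-2nm\ge W/(8U)$ unreserved items. Agent $a$ is thus credited with at least $W/(8nU)\ge2^n$ segments, and Equalize applies in step 6. ∎

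**Lemma 6.** *If Algorithm 2 ends in agreement, a solution can be assembled without further queries.*

*Proof.* Nobody is poor and $R$ is worthless, so all $e_i$ are zero. Thus every agent wins every unreserved item.

In each snapshot, give each reserved item to one of its winners. Agent $j$ still needs a size of at least $w_j-2Z\ge8LU$. At least $nm$ kits contain no reserved item, so Lemma 4 distributes the unreserved items to meet these needs exactly. Give $R$ to anyone.

The allocation is envy-free by Observation 1 and additivity, and (S1) holds. Also $v_j(A_j)\ge w_j\tau_{0,j}\ge w_jt_j$, which gives (S2). ∎

From now on, assume that Algorithm 2 ended with a chain or a shortage. Let $R$ be the final residue, and put
$$\lambda_i=v_i(R)/W .$$
We measure the bonuses of agent $i$ in multiples of $\lambda_i$. If $\lambda_i=0$, we use the conventions $0/0=0$ and $x/0=+\infty$ for $x>0$.

**Lemma 7.** *We have $e_i\le\kappa\lambda_i$ for every $i$. There are numbers $\varepsilon_p\ge0$ with $\sum_p\varepsilon_p\le E$ such that*
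$$0\le b_i(P)\le\varepsilon_p\lambda_i$$
*for every agent $i$ and every unreserved item $P$ of snapshot $p$. In the case of a shortage, $e_a\ge\lambda_a/2>0$.*

*Proof.* An agent who was not poor at the last test satisfies $e_i\le\kappa\lambda_i$. In the case of a chain, this covers everyone.

In the case of a shortage, let $\theta_i$ be the rates found in step 6. Each agent wins at least $W/(8nU\cdot2^{n+1})=W/(\kappa U)$ segments, all of which are moved into $R$. Hence $\theta_i\le\kappa\lambda_i$. By Lemma 3(2), $\theta_i\ge e_i$ for every poor agent, and $\theta_a=e_a$. So $e_i\le\kappa\lambda_i$ for the poor agents too.

At most $W/U$ segments are moved, and each is worth at most $Ue_a$ to agent $a$. Thus $v_a(R)\le We_a/\kappa+We_a\le2We_a$. Since $a$ was poor, $e_a>0$, and therefore $\lambda_a>0$.

Step 6 raises a bonus of agent $i$ by at most $\theta_i\le\kappa\lambda_i$. So we may take $\varepsilon_p=\max_ie_{p,i}/\lambda_i$ for $p\ge1$, and $\varepsilon_0=\kappa+\max_ie_{0,i}/\lambda_i$. The sum of these numbers is at most $(n+1)\kappa\le E$. ∎

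### 3.2 Collect the Reserved Bonuses

The unreserved items will be mixed evenly, so we compare every item with their average. Let $r_{p,i}$ be the total value to agent $i$ of the unreserved items of snapshot $p$, divided by their total size. Put
$$\sigma_{p,i}=(\tau_{p,i}-r_{p,i})/\lambda_i\in[0,\varepsilon_p].$$
The *score* of an item $P$ of snapshot $p$ for agent $i$ is
$$y_i(P)=s_P\bigl(\sigma_{p,i}-b_i(P)/\lambda_i\bigr).$$
When the score is finite,
$$v_i(P)=s_Pr_{p,i}+\lambda_iy_i(P). \tag{3}$$
A score of $-\infty$ occurs only if $\lambda_i=0$. In that case (3) holds with $\le$ when the score is replaced by any real number, and this is how we use it in upper bounds.

Lemma 7 has the following consequences.

- The scores of the unreserved items of snapshot $p$ have absolute value at most $2U\varepsilon_p$. For each agent, they sum to zero.
- A reserved item $P$ of snapshot $p$ has a winner, so $0\le\max_iy_i(P)\le s_P\varepsilon_p$.

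The next lemma turns a bonus into a disagreement between two sets of agents. For $\gamma>0$, call a reserved regular item $P$ of snapshot $p$ a *$\gamma$-witness of type $X$*, where $\emptyset\ne X\subsetneq S$, if there is a *price* $\pi(P)$ such that $|\pi(P)|\le\gamma U/2+2U\varepsilon_p$ and
$$\frac{\gamma U}{4n}\le y_i(P)-\pi(P)\le\frac{\gamma U}2\quad(i\in X),\qquad\qquad y_i(P)-\pi(P)\le-\frac{\gamma U}{4n}\quad(i\notin X).$$

**Lemma 8.** *Let $k\le m$ and $\gamma>0$. Suppose that some agent $c$ has $b_c(P)/\lambda_c\ge\gamma$ on $k$ reserved regular items of snapshot $p$. Then this snapshot contains $k$ $\gamma$-witnesses, possibly of different types.*

*Proof.* We first find $k$ reserved regular items on which two agents' scores differ by at least $\gamma U/2$.

If $\max_i\sigma_{p,i}-\min_i\sigma_{p,i}\ge\gamma/2$, take $k$ reserved items won by an agent who attains the maximum. On each of them, her score exceeds that of an agent who attains the minimum by at least $s_P\gamma/2$. Otherwise take the $k$ given items. On each of them, the score of a winner exceeds that of $c$ by at least $s_P\gamma/2$.

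Fix one of these items, and let $y^*\in[0,2U\varepsilon_p]$ be its greatest score. The open interval $(y^*-\gamma U/2,\ y^*)$ contains at most $n-2$ of its scores. It therefore contains an open interval of length $\gamma U/(2n)$ with no score in it. Let $\pi(P)$ be the midpoint of that interval, and let $X=\{i:y_i(P)>\pi(P)\}$. The required inequalities follow, and $X$ is a nonempty proper subset of $S$. ∎

A *packet* is a set of priced, reserved, regular items with at most one item from each snapshot. Its *net score* for agent $i$ is $\varphi_i=\sum_P(y_i(P)-\pi(P))$, summed over its items.

**Lemma 9.** *There are a nonempty proper subset $S_1\subset S$ and $T$ disjoint packets, each of which satisfies*
$$\sum_P|\pi(P)|\le3EU,\qquad U/\kappa\le\varphi_i\le EU\quad(i\in S_1),\qquad \varphi_i\le-U/\kappa\quad(i\notin S_1).$$

*Proof.* Suppose first that Algorithm 2 ended with a chain. Consider a snapshot $p\ge1$ with cutter $c$, and let $R'\supseteq R$ be the residue just after its creation. All its items had density $\tau_{p,c}$ for the cutter before they were shortened. Hence
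$$\sum_Ps_Pb_c(P)=v_c(R').$$
If $v_c(R')>0$, her largest bonus is positive and at least $\lambda_c$. By Lemma 8, the snapshot then contains a $1$-witness.

If $v_c(R')=0$, agent $c$ is never the cutter again, so this happens at most $n$ times. We thus obtain $m=2^nT$ witnesses. Some $T$ of them have the same type $S_1$, and we make each of these a packet.

Suppose next that Algorithm 2 ended with a shortage. Put $\gamma_p=e_{p,a}/\lambda_a$. By Lemma 7, $1/2\le\sum_p\gamma_p\le\kappa$. If $\gamma_p>0$, then Lemma 8 with $c=a$ and $k=m$ gives $m$ $\gamma_p$-witnesses in snapshot $p$. Some $T$ of them have a common type $X_p$.

Choose $S_1$ so that the numbers $\gamma_p$ with $X_p=S_1$ sum to at least $2^{-n-1}$. Form $T$ packets, each with one witness from every such snapshot.

In both cases, the parameters $\gamma$ of the witnesses in a packet have a sum in $[2^{-n-1},\kappa]$. Add up the inequalities that define a witness, and use $2^{-n-1}/(4n)\ge1/\kappa$ and $\sum_p\varepsilon_p\le E$. This proves the lemma. ∎

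### 3.3 Make Two Groups Dominate Each Other

Let $S_2=S\setminus S_1$. We now rebuild all the cake of the task into new, larger bases for the two groups.

Every new base receives an even mixture of the unreserved items, which is where the losses arise. The packets are spread over the bases of $S_1$. Once their prices are deducted, they make these bases better in the eyes of $S_1$ and worse in the eyes of $S_2$. A price is deducted by giving the base a smaller part of the residue.

Put
$$\delta=\frac{32LE}G,\qquad \beta=\frac{2\delta}\eta,\qquad z_0=\frac{Z_{h-1}}{2^n}.$$
The parameters satisfy $2/G\le\beta\le1/4$, $z_0\ge U_{h-1}$ and $z_0\ge8EZ$.

> **Algorithm 3: Separate**
>
> 1. For $k=1,2$, choose a layout of level $h-1$ for $S_k$ that has one loose size $z_0$ for each agent of $S_k$. For every size in the two layouts, start an empty new base $Q$ of that size $z_Q$. Let $q$ be the number of new bases.
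> 2. Let $\bar\varphi_i$, for $i\in S_1$, be the mean net score of the $T$ packets. Order the packets by applying Lemma 1 to the vectors $(\varphi_i-\bar\varphi_i)_{i\in S_1}$. Deal them in runs to the new bases of $S_1$, so that the number given to $Q$ is within 1 of $z_QT/w(S_1)$.
> 3. For each remaining reserved item $P$, choose an agent $j$ with the greatest score. Put $P$ into the loose base of $j$, and set $\pi(P)=y_j(P)$.
> 4. In each snapshot, choose $q$ kits with no reserved item. The other unreserved items are the fillers. Order them by applying Lemma 1 to their score vectors minus the mean of these vectors. Use Fill to distribute the unreserved items so that every $Q$ holds items of total size exactly $z_Q$ from this snapshot.
> 5. Let $\Pi_Q$ be the total price of the reserved items in $Q$, and let $\nu=1-\beta+\sum_Q\Pi_Q/W$. Divide $R$ by NearExact with precision $U/W$. Base $Q$ receives the fraction $(\nu z_Q-\Pi_Q)/W$. For $k=1,2$, a new spare piece $M_k$ receives the fraction $\beta w(S_k)/W$.

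**Lemma 10.** *Algorithm 3 is well defined and uses all the cake of the task.*

*Proof.* Every new size satisfies $z_Q\ge U_{h-1}=GU$. By (1), $q\le W/(GU)\le m$.

We have $TU\le w_{\min}/\Lambda$, and both $\Lambda$ and $G$ are at least $32E$. So $Q$ receives at most
$$z_QT/w(S_1)+1\le z_Q/(16EU)$$
packets. In each snapshot their items have total size at most $z_Q/4$. Their prices total at most $z_Q/4$ in absolute value.

Step 3 adds items only to loose bases, and it adds size at most $2Z\le z_0/4$ from each snapshot. The prices of these items are nonnegative and total at most $2Z\sum_p\varepsilon_p\le z_0/4$.

In step 4, the remaining demand of $Q$ is therefore at least $z_Q/2\ge8LU$. At least $nm\ge q$ kits have no reserved item. So Lemma 4 applies.

In step 5, we have $-z_Q/4\le\Pi_Q\le z_Q/2$. Hence $\nu\ge1/2$, and all fractions are nonnegative. They sum to 1 by the choice of $\nu$. ∎

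For $i\in S_2$, set $\bar\varphi_i=-U/\kappa$. For every $i\in S$, define
$$t_i^{(2)}=\sum_pr_{p,i}+\nu\lambda_i,\qquad t_i^{(1)}=t_i^{(2)}+\frac{T\bar\varphi_i}{w(S_1)}\lambda_i .$$
By Lemma 9, every agent finds the number of her own group larger:
$$t_i^{(k)}-t_i^{(3-k)}\ge\frac{TU}{\kappa W}\lambda_i\qquad(i\in S_k). \tag{4}$$
This is the bonus that we have reserved. The next lemma bounds the loss caused by the exchange.

**Lemma 11.** *Let $Q$ be a new base of $S_k$. For every $i\in S$,*
$$v_i(Q)/z_Q\le t_i^{(k)}+\delta\lambda_i .$$
*Moreover, $v_i(Q)/z_Q\ge t_i^{(k)}-\delta\lambda_i$ if $Q$ is regular and $i\in S_k$, or if $Q$ is the loose base of $i$. Consequently, the new bases of $S_k$, the spare piece $M_k$ and the numbers $t_i^{(k)}$ form a task of level $h-1$.*

*Proof.* Sum (3) over the items in $Q$, and add the value of its part of $R$. This expresses $v_i(Q)$ as $z_Qt_i^{(2)}$ plus $\lambda_i$ times the sum of the following five contributions.

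1. *Packets.* These occur only if $k=1$. For $i\in S_1$, Lemma 1 shows that their net scores sum to within $(2n+1)EU$ of $z_QT\bar\varphi_i/w(S_1)$. For $i\in S_2$, they sum to at most $z_QT\bar\varphi_i/w(S_1)+U/\kappa$.

2. *Items from step 3.* Each contributes $y_i(P)-\pi(P)\le0$. Equality holds if $Q$ is the loose base of $i$.

3. *Kit items from step 4.* There are at most $3L$ from each snapshot. They contribute at most $6LEU$ in absolute value.

4. *Fillers.* Consider snapshot $p$. The scores of its unreserved items sum to zero. The $q$ chosen kits contain at most $2Lq$ items, so the filler scores have a sum of absolute value at most $4LqU\varepsilon_p\le4L\varepsilon_pW/G$.

   The fillers have total size at least $W-2Z-4LUq\ge W/2$, so there are at least $W/(4U)$ of them. Their mean score is therefore at most $16L\varepsilon_pU/G$ in absolute value.

   The run given to $Q$ has at most $z_Q/U$ items. By Lemma 1, it contributes at most $8nU\varepsilon_p+16L\varepsilon_pz_Q/G$ in absolute value. Over all snapshots, this is at most $8nEU+16LEz_Q/G$.

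5. *The error of NearExact.* This is at most $U$ in absolute value.

Since $U\le z_Q/G$, the errors total at most
$$(10n+2+22L)Ez_Q/G\le\delta z_Q .$$
This proves the upper bound. In the cases listed for the lower bound, contribution 2 vanishes and all the other estimates are two-sided. This proves the lower bound.

Finally, $U\le\beta w_{\min}/2$, so step 5 gives
$$\frac\beta2\lambda_i\le\frac{v_i(M_k)}{w(S_k)}\le2\beta\lambda_i\qquad(i\in S). \tag{5}$$
Hence $\delta\lambda_i\le\eta\,v_i(M_k)/w(S_k)$, which yields (T1) and (T2). Both groups are nonempty, so each has at most $h-1$ agents. ∎

We now show that the reserved bonus covers the loss, whichever solutions the two groups find.

**Lemma 12.** *The union of any solutions of the two new tasks is a solution of the given task.*

*Proof.* There is no envy within a group. Let $i\in S_k$ and $j\in S_{3-k}$. By (5), each new spare piece is worth at most $2\beta W\lambda_i\le2\beta\rho\,w_{\min}\lambda_i$ to agent $i$. Property (S2) for her group gives
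$$v_i(A_i)/w_i\ge t_i^{(k)}-2\beta\rho\lambda_i .$$
Property (S1) for the other group, together with Lemma 11, gives
$$v_i(A_j)/w_j\le t_i^{(3-k)}+\delta\lambda_i+2\beta\rho\lambda_i .$$
Since $\delta\le\beta\rho$, inequality (4) shows that $i$ does not envy $j$, provided that $T\ge5\kappa\beta\rho W/U$. Now $\beta=8192\kappa LE/G$, so by (1),
$$5\kappa\beta\rho\,\frac WU\le40960\,\kappa^2E\cdot2L\rho^2G^{h-1}\le T .$$
The last step uses $40960\,\kappa^2E\le2^{7n+25}\le\Lambda$, which holds for $n\ge2$.

Each new base $Q$ contains intact old bases of total size $z_Q$, and the rest of it lies in $M$. The new spare pieces also lie in $M$. So (S1) is inherited.

For (S2), let $i\in S_k$. The unreserved items of snapshot 0 are regular and contain their bases. By (T2),
$$t_i^{(k)}\ge t_i^{(2)}\ge r_{0,i}\ge t_i-\eta\mu_i .$$
By (5), $v_i(M_k)\le2\beta v_i(R)\le v_i(M)/2$. Therefore
$$v_i(A_i)\ge w_it_i^{(k)}-v_i(M_k)\ge w_it_i-(\eta+\tfrac12)v_i(M)\ge w_it_i-v_i(M).\qquad∎$$

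### 3.4 Analysis of Main Protocol

*Proof of Theorem 1.* We show by induction on the level that Algorithm 1 solves every task. If $|S|=1$, then (S1) is immediate and (S2) follows from (T2). This covers level 1. If $|S|\ge2$, then Lemma 6 handles agreement, and Lemmas 10–12 handle the other two outcomes. A solution of the initial task is a complete envy-free allocation of $[0,1]$.

It remains to count queries. Each split divides a set of agents into two nonempty parts, so there are at most $2n-1$ tasks. By (1), each task has the following costs.

- It creates at most $m+n+1\le G^n$ snapshots. Each has at most $2\rho G^n$ items, and each item is marked $O(n)$ times.
- Steps 5 and 6 of Algorithm 2 use $O(n)$ further marks per item of snapshot 0.
- It calls NearExact at most twice, with precision at least $\eta/(4\rho G^n)$.

Each mark costs at most $n+1$ queries, so the total is $2^{O(n)}\rho G^{2n}$. Since $G=2^{O(n^2)}\rho^2\log^2D$, this is at most $2^{O(n^3)}(\rho\log D)^{4n+1}$. ∎

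## 4 Conclusion

For a fixed number of agents, the precision of the entitlements has only a polylogarithmic effect on the deterministic query complexity of envy-freeness. We close with three questions that our protocol does not answer.

First, is there a deterministic protocol whose cost is polynomial in $n$, $\rho$ and $\log D$ together? The bonuses reserved at one level must outnumber the items of the next level, and this is why our exponent grows with $n$.

Second, for fixed $n$ and $\rho$, do $O(\log D)$ queries suffice, as they do for proportionality?

Third, does the result extend to chores? Our snapshots are made by shortening the most attractive items, and this step has no direct counterpart when agents prefer less.
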